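\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb F_2}
\newcommand{\PMC}{\mathcal Z}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Id}{\mathbb I}
\newcommand{\DT}{\boxtimes}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFDDa}{\widehat{\mathit{CFDD}}}
\newcommand{\CFAAa}{\widehat{\mathit{CFAA}}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

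\begin{document}
\title[Dehn twist bimodules, revisited]{Dehn twist bimodules and the spectral
sequence of a branched double cover, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Ozsv\'ath and Thurston expressed the bordered Floer bimodule of a
Dehn twist as an explicit mapping cone, and deduced a combinatorial spectral
sequence from the Khovanov homology of a link to the Heegaard Floer homology of
its branched double cover. We give a shorter proof of both results. A count of
strands replaces their factorization arguments, the chain map equation is used
to find the zero-surgery bimodule together with the skein map, and the $E_2$
page is identified without a pairing theorem for triangles.
\end{abstract}

\maketitle

\section{Introduction}

Fix a link $L\subset S^3$, with mirror $r(L)$ and branched double cover
$\Sigma(L)$. Ozsv\'ath and Szab\'o~\cite{OS} found a spectral sequence, over
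$\F$, from the reduced Khovanov homology $\rKh(r(L))$ to $\HFa(\Sigma(L))$. Its
differentials count holomorphic polygons. Lipshitz, Ozsv\'ath and
Thurston~\cite{DC1} then used bordered Floer homology to build a spectral
sequence of the same shape with explicit differentials. Our purpose is to give
a simpler proof of their result.

\subsection{Statement of the results}

Present $L$ as a plat. Over each crossing lies the mapping cylinder of a Dehn
twist $D_\gamma^{\pm1}$ along a non-separating curve $\gamma$ in a surface
$F(\PMC)$, where $\PMC$ is a pointed matched circle. Over the two resolutions of
the crossing lie the product cobordism $\Id$ and the result $Y_{0(\gamma)}$ of
surface-framed surgery on $\gamma$ in $\Id$. The following are Theorems~2 and~3
of~\cite{DC1}. A morphism is \emph{homogeneous} if it lies in a single grading
(Definition~\ref{def:homog}).

\begin{theorem}\label{thm:cone}
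For every non-separating curve $\gamma\subset F(\PMC)$ there are homogeneous
homomorphisms
\[
F^-\colon\CFDDa(\Id)\to\CFDDa(Y_{0(\gamma)}),\qquad
F^+\colon\CFDDa(Y_{0(\gamma)})\to\CFDDa(\Id)
\]
with $\Cone(F^\pm)\simeq\CFDDa(D_\gamma^{\pm1})$, and these properties determine
them up to homotopy.

Suppose that $\gamma$ is the curve of a matched pair enclosing one or two points
of $\PMC$. Then the differential on $\CFDDa(Y_{0(\gamma)})$ and the maps $F^\pm$
are the sums of the near-chords in Definitions~\ref{def:Y} and~\ref{def:F}.
Moreover, $F^\pm$ are the only triangle-like maps with the stated cones.
\end{theorem}

Tensoring with $\CFAAa(\Id)$ gives the corresponding statement for type
\textit{DA} bimodules.

\begin{theorem}\label{thm:ss}
For a plat diagram of $L$ with $n$ crossings, the tensor product of these cones
with the modules of the two plat handlebodies is an explicit
$\{0,1\}^n$-filtered complex with homology $\HFa(\Sigma(L))$. The $E_1$ page of
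its spectral sequence, with its differential, is the reduced Khovanov complex of
the mirror diagram. In particular $E_2=\rKh(r(L))$.
\end{theorem}

The proof differs from the original in three places.
\begin{enumerate}
\item In~\cite{DC1} the possible terms of the differential and of $F^\pm$ are
found by factoring all elements of certain subalgebras, with a twelve-case
analysis for $F^\pm$. Here the grading is written as a sum of non-negative
integers, and the possible terms are read off.
\item In~\cite{DC1} the bimodule of $Y_{0(\gamma)}$ is computed first, and $F^\pm$
afterwards. We solve for both together. This needs no curve count in the
diagram for $Y_{0(\gamma)}$. It also removes the hypothesis that $\PMC$ is
unexceptional, and treats the generic and degenerate curves at once.
\item In~\cite{DC1} the differential on $E_1$ is identified using the pairing
theorem for triangles from the sequel~\cite{DC2}, followed by the computation of
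cobordism maps in~\cite{OS}. We obtain it from the composites of $F^+$ with
$F^-$, a count of ranks, and the gradings.
\end{enumerate}

\subsection{Further remarks}

The formulas themselves are those of~\cite{DC1}. So are the construction of the
cones from solid tori and the computation for the plat handlebody, both of which
we prove again. Determining a bimodule from its grading and structure equation
is the method of~\cite{LOT4}. Lemma~\ref{lem:iota} is elementary; strand
diagrams of multiplicity at most one and their gradings are studied in detail by
Mathews~\cite{Mathews}. Recognizing Khovanov's maps as module maps over an
exterior algebra is the idea of~\cite{OS}, and our use of the composite of two
saddles is modelled on the neck-cutting relation~\cite{BN}.

No result of~\cite{DC1} or~\cite{DC2} is used. What we need from the foundations
of the theory is stated in Sections~\ref{sec:alg} and~\ref{sec:skein}. We do not
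reprove the main theorem of~\cite{DC2}, that this spectral sequence coincides
with the one in~\cite{OS}.

\subsection{Organization}

Section~\ref{sec:alg} describes the algebra and Section~\ref{sec:skein}
constructs the cones. Sections~\ref{sec:vertices} and~\ref{sec:edges} compute
them, proving Theorem~\ref{thm:cone}. Section~\ref{sec:plat} treats the
handlebody, and Section~\ref{sec:together} proves Theorem~\ref{thm:ss}.

\section{The truncated algebra}\label{sec:alg}

\subsection{Strands}

Cut $\PMC$ at its basepoint $z$ and draw it vertically. We write $\Alg(\PMC)$ for
the strands algebra modulo the diagrams having multiplicity at least $2$
somewhere. The quotient map is a quasi-isomorphism~\cite[Section~4]{LOT2}, and
all bordered invariants are induced along it.

A basic generator $a$ of $\Alg(\PMC)\otimes\Alg(-\PMC)$ has \emph{left} strands,
which move up, and \emph{right} strands, which move down. It goes from a
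\emph{source} idempotent to a \emph{target} idempotent. An idempotent is a pair
$(S,T)$ of sets of matched pairs, and its \emph{weight} is $|S|$. We often name a
matched pair by one of its points.

A \emph{break} of $a$ is a point where one moving strand ends and another on the
same side starts. The generator $a$ is determined by its source, its left and
right supports $l$ and $r$, and its breaks. We write $(l\,|\,r)$ for the generator
without breaks, the source being understood. Since moving strands on the same
side cannot overlap, the definitions reduce to two rules.
\begin{itemize}
\item[(A1)] $da$ is the sum of the ways to break one strand at an interior point
whose pair is horizontal on that side.
\item[(A2)] Let the target of $a$ be the source of $a'$. Then $aa'\neq0$ unless, on
one side, the supports overlap or a strand of $a$ ends at the partner of a point
where a strand of $a'$ starts. In a non-zero product, strands are joined where
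one of $a$ ends and one of $a'$ starts. A break is created where one of $a$ starts
and one of $a'$ ends.
\end{itemize}

If the generators of a type \textit{DD} bimodule have distinct idempotents, its
differential is a single algebra element $A$ with $dA+A^2=0$. A homomorphism
between two such bimodules is an element $F$ with $dF+AF+FA'=0$.

\subsection{Gradings}

We identify a support with its multiplicity function, and write $p^-$ and $p^+$
for the intervals just below and just above a point $p$. Put
\[
\langle l,l'\rangle=\half\sum_p\bigl(l(p^-)\,l'(p^+)-l(p^+)\,l'(p^-)\bigr).
\]
The unrefined grading takes values in the group $G$ of triples $(j;l,r)$, with
product
\[
(j;l,r)(j';l',r')=(j+j'+\langle l,l'\rangle-\langle r,r'\rangle;\;l+l',\;r+r')
\]
and central element $\lambda=(1;0,0)$. It is given by $\gr(a)=(\iota(a);l,r)$. Here
$\iota(a)$ is the number of crossings minus the sum, over all strands, of the
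average multiplicity at the starting point~\cite[Section~3.3]{LOT1}.

\begin{lemma}\label{lem:iota}
Let $a$ have $b(a)$ breaks, and let $|l|$ and $|r|$ be the numbers of components of
its supports. Then $\iota(a)=-b(a)-\half(|l|+|r|)$.
\end{lemma}

\begin{proof}
A horizontal strand contributes $1-1$ if a moving strand passes over it, and $0$
otherwise. Moving strands do not cross each other. Each contributes $-1$ if it
starts at a break and $-\half$ otherwise.
\end{proof}

For a domain $B\in\pi_2(\x,\y)$ with boundary multiplicities $l$ and $r$, set
\[
h(B)=e(B)+n_\x(B)+n_\y(B),\qquad g(B)=(h(B);l,r).
\]
A curve with domain $B$ whose Reeb chords multiply to $a$ has index
$h(B)-\iota(a)$, and the differential counts curves of index one. Generators are
graded by a $G$-set, in which $\gr(\x)=g(B)\gr(\y)$ and the stabilizer of
$\gr(\x)$ is $g(\pi_2(\x,\x))$; see~\cite[Chapters~5 and~10]{LOT1}.

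\begin{definition}\label{def:homog}
A morphism is \emph{homogeneous} if, in each weight, the pairs
$(\gr(\x),\gr(a)\gr(\y))$ of all its terms $\x\mapsto a\otimes\y$ lie in one
$G$-orbit.
\end{definition}

For bimodules of Heegaard diagrams, this says that any two terms
$\x\mapsto a\otimes\y$ and $\x_0\mapsto a_0\otimes\y_0$ of equal weight satisfy
\begin{equation}\label{eq:homog}
\gr(a)=g(B_1)\gr(a_0)g(B_2)\quad\text{for some }B_1\in\pi_2(\x,\x_0),\
B_2\in\pi_2(\y_0,\y).
\end{equation}
Homogeneity is preserved by graded homotopy equivalences, and does not depend on
whether refined or unrefined gradings are used.

\subsection{Results used}\label{sec:used}

The invariance and pairing theorems hold with gradings: gluing corresponds to
$\DT$, and for a closed manifold the resulting grading is the relative Maslov
grading in each $\mathrm{spin}^c$ structure \cite[Chapter~10]{LOT1},
\cite[Sections~6 and~7]{LOT2}.

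Call $(S,T)$ an \emph{$X$-state} if $T$ is the complement of $S$. In the standard
diagram, recalled in Section~\ref{sec:vertices}, the generators of $\CFDDa(\Id)$
are the $X$-states. By~\cite[Theorem~1]{LOT4}, its differential $A_X$ is the sum
of all the elements
\[
\Delta_\xi=(\xi\,|\,\xi),\qquad\xi\text{ a chord},
\]
between $X$-states. The complex $\mathbb J$ of $\Alg(\PMC)$-module maps from
$\CFDDa(\Id)$ to $\Alg(\PMC)$ is a finite-dimensional \textit{dg} bimodule
representing $\CFAAa(\Id)$~\cite[Section~9]{LOT2}.

\section{The skein sequence}\label{sec:skein}

In the notation of~\cite[Chapter~11]{LOT1}, the solid tori of slopes $0$ and
$\infty$ have type $D$ structures $P_0$ and $P_\infty$ with
\[
\delta p_0=\rho_{12}\,p_0,\qquad\delta p_\infty=\rho_{23}\,p_\infty .
\]
Define homomorphisms $\theta^-(p_0)=(\rho_1+\rho_3)p_\infty$ and
$\theta^+(p_\infty)=\rho_2\,p_0$. Their composites are
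\begin{equation}\label{eq:loops}
p_0\mapsto\rho_{12}\,p_0,\qquad p_\infty\mapsto\rho_{23}\,p_\infty .
\end{equation}
In $\Cone(\theta^-)$, the element $q=p_\infty+\rho_2p_0$ satisfies $\delta q=0$ and
$\delta p_0=(\rho_1+\rho_3)q$. In $\Cone(\theta^+)$, the element
$q=p_0+(\rho_1+\rho_3)p_\infty$ satisfies $\delta p_\infty=\rho_2q$ and
$\delta q=\rho_{123}p_\infty$. These are the type $D$ structures of the two solid
tori of slope $\pm1$, each completing a surgery
triangle~\cite[Chapter~11]{LOT1}.

Remove a neighborhood of $\gamma$ from the middle level of $\Id$. Parametrize the
new torus so that $P_0$ and $P_\infty$ fill it to give $\Id$ and $Y_{0(\gamma)}$.
Then $\Cone(\theta^\pm)$ fills it to give $\mp1$ surgery on $\gamma$, which is
$D_\gamma^{\pm1}$. Let $M$ be a bounded invariant of the complement, of type $A$
along the torus and type \textit{DD} along the rest. As in~\cite{LOT2}, it is
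defined by drilling out an arc between the two copies of $F(\PMC)$. The pairing
theorem gives graded equivalences
\[
M\DT P_0\simeq\CFDDa(\Id),\qquad M\DT P_\infty\simeq\CFDDa(Y_{0(\gamma)}),
\]
and we use them to define $F^\pm=\id_M\DT\theta^\pm$.

\begin{proposition}\label{prop:exist}
The maps $F^\pm$ are homogeneous, and $\Cone(F^\pm)\simeq\CFDDa(D_\gamma^{\pm1})$.
\end{proposition}

\begin{proof}
The second claim holds because $\Cone(\id\DT\theta^\pm)=M\DT\Cone(\theta^\pm)$.

Use refined gradings on the torus, and put $\pi=\lambda\gr(\rho_{12})$ and
$\pi'=\lambda\gr(\rho_{23})$. If $M$ is graded by $\mathcal S$, then $M\DT P_0$ and
$M\DT P_\infty$ are graded by $\mathcal S/\langle\pi\rangle$ and
$\mathcal S/\langle\pi'\rangle$. A term of $\id\DT\theta^-$ comes from an operation
on $M$ with inputs $\rho_{12},\dots,\rho_{12},\rho,\rho_{23},\dots,\rho_{23}$, where
$\rho$ is $\rho_1$ or $\rho_3$. Since $\rho_{12}\rho_3=\rho_1\rho_{23}$, we have
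$\pi\gr(\rho_3)=\gr(\rho_1)\pi'$. So every term has its pair of gradings of the form
\begin{equation}\label{eq:pair}
\bigl(s\langle\pi\rangle,\ s\gr(\rho_3)\langle\pi'\rangle\bigr),\qquad s\in\mathcal S.
\end{equation}
The same holds for $\theta^+$, with $\pi,\pi'$ exchanged and $\rho_2$ in place of
$\rho_3$.

It remains to see that $G$ is transitive on $\mathcal S$ in each weight. There is
one $\mathrm{spin}^c$ structure per weight, since the first homology of the
complement is generated by its boundary. Also, each class on the torus is
homologous to a class on the rest of the boundary. For the longitude this is
clear. For the meridian, use the punctured annulus over a curve meeting $\gamma$
once. So periodic domains convert the action of the torus grading group into
that of $G$.
\end{proof}

\section{Vertices}\label{sec:vertices}

Let $\gamma$ be the curve of a matched pair $c=\{c_1,c_2\}$ enclosing one or two
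points. Name them so that $c_1<d\le u<c_2$, and put
\[
C=[c_1,c_2],\qquad J_1=[c_1,d],\qquad J_2=[d,u],\qquad J_3=[u,c_2].
\]
When $d=u$, everything involving $J_2$ is to be omitted. Adjacent points are never
matched, so the partners of $d$ and $u$ lie outside $C$.

\subsection{The diagrams}

Take the annulus $[-1,1]\times\PMC$ and cut a round hole at $(0,p)$ for each
point $p$. Glue the holes of each matched pair $j$ by the reflection exchanging
top and bottom, and call the seam $\beta_j$. The horizontal segments from these
holes to the left and right boundaries form arcs $\alpha_j^L$ and $\alpha_j^R$. This
is the standard diagram for $\Id$. Each interval $J$ of $\PMC$ away from $z$ has an
octagonal region $R_J$.

Let $\eta$ run from the top of the hole at $c_1$ to the bottom of the hole at $c_2$,
passing to the left of the holes in between. This is a closed curve, isotopic
to $\gamma$ with its surface framing. It crosses $\beta_c$, $\alpha_d^L$ and
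$\alpha_u^L$ once each, and no other curve. Replacing $\beta_c$ by $\eta$ therefore
gives a diagram for $Y_{0(\gamma)}$. Replacing it by the two smoothings of
$\beta_c\cup\eta$ gives diagrams for the two Dehn twists. In all these diagrams
every region meets the boundary.

The idempotent of a generator records its unoccupied arcs. So the generators for
$Y_{0(\gamma)}$ correspond to the \emph{$Y$-states}: $c$ lies in both $S$ and $T$,
one \emph{missing} pair $w\in\{d,u\}$ lies in neither, and every other pair lies
in exactly one. The generators for either Dehn twist correspond to the
$X$-states and $Y$-states together.

The curve $\eta$ cuts each $R_{J_i}$ into a left and a right part. Erasing
$\beta_c$ joins the left parts of $R_{J_1}$ and $R_{J_3}$, joins their right parts,
and joins the octagon below $c_1$ to the one above $c_2$. Hence domains for
$Y_{0(\gamma)}$ correspond to the pairs $(l,r)$ such that
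\begin{itemize}
\item $l=r$ outside $C$, with the same value $l_0=r_0$ just below $c_1$ and just
above $c_2$;
\item $l$ has the same value $l_1$ on $J_1$ and $J_3$, and likewise $r$.
\end{itemize}
We call these \emph{$Y$-classes}, and write $l_2=l(u^-)$ and $r_2=r(u^-)$.

\begin{lemma}\label{lem:h}
Every domain for $\Id$ has $l=r$ and $h=0$. Every domain for $Y_{0(\gamma)}$ has
$h=\half(l_2-l_0)+\half(r_2-r_0)$.
\end{lemma}

\begin{proof}
Each region away from $z$ is a disk. For any generator, each $\beta$-side of the
region has exactly one end in the generator. So $n_\x+n_\y$ cancels the
contribution of the interior corners to $e$, and a region containing $t$ boundary
intervals has $h=1-t/2$. This is $0$ except for the joined octagons ($t=4$) and
the two parts of $R_{J_2}$ ($t=1$).

When $d=u$ there is one exception: the side on $\eta$ has both ends in the
generator. This adds $\half$ for each of the two adjacent regions, which gives
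the same formula.
\end{proof}

\subsection{Near-chords}

\begin{definition}\label{def:Y}
A \emph{vertex near-chord} is a basic generator between $Y$-states having one of
these forms:
\begin{enumerate}
\item[(a)] $(\xi\,|\,\xi)$, with $\xi$ a chord disjoint from $C$;
\item[(b)] $(\sigma\,|\,\es)$ or $(\es\,|\,\sigma)$, with
$\sigma\in\{J_2,\ J_1\cup J_3,\ C\}$;
\item[(c)] $(\xi\setminus\sigma\,|\,\xi\setminus\sigma')$, with $\xi$ a chord having
$C$ in its interior and $\sigma,\sigma'\in\{\es,J_2,C\}$.
\end{enumerate}
\end{definition}

Let $A_Y$ denote the differential of the diagram for $Y_{0(\gamma)}$.

\begin{proposition}\label{prop:Yterms}
Every term of $A_Y$ is a vertex near-chord.
\end{proposition}

\begin{proof}
Let $a$ be a term. Let $\kappa$ count the components of its support outside $C$,
where two components abutting $C$ count as one. Then
$|l|=\kappa+|l_0-l_1|+|l_1-l_2|$, and similarly for $r$. By Lemmas~\ref{lem:iota}
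and~\ref{lem:h},
\[
1=h-\iota(a)=b(a)+\kappa+f(l)+f(r),\qquad
f(l)=\begin{cases}\max(l_1,l_2)&\text{if }l_0=0,\\
\max(0,l_2-l_1)&\text{if }l_0=1.\end{cases}
\]
All four summands are non-negative integers. If the last three vanish then the
support is empty, and there is no break. So $b(a)=0$. The case $\kappa=0$
gives~(b). The case $\kappa=1$ gives (a) or (c), according as $l_0=0$ or $l_0=1$.
\end{proof}

That all vertex near-chords occur is proved in the next section.

\section{Edges}\label{sec:edges}

\begin{definition}\label{def:F}
A \emph{negative near-chord} is a basic generator from an $X$-state to a $Y$-state
of one of the forms
\[
m_w=([w,c_2]\,|\,\es),\quad m_{w,q}=([w,q]\,|\,[c_2,q]),\quad
m'_w=(\es\,|\,[c_1,w]),\quad m'_{w,p}=([p,c_1]\,|\,[p,w]),
\]
where $w\in\{d,u\}$, $p<c_1$ and $q>c_2$. In each case $w$ is missing from the
target. A \emph{positive near-chord} is a basic generator from a $Y$-state to an
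$X$-state of one of the forms
\[
([c_1,w]\,|\,\es),\quad([p,w]\,|\,[p,c_1]),\quad(\es\,|\,[w,c_2]),\quad
([c_2,q]\,|\,[w,q]).
\]
\end{definition}

Turning $\PMC$ upside down and exchanging left with right preserves $G$, the
formulas of Lemma~\ref{lem:h}, and our lists of near-chords. We call this
symmetry \emph{rotation}. It exchanges $m_u$ with $m'_d$.

\subsection{The negative twist}

Throughout this subsection, $F\colon\CFDDa(\Id)\to\CFDDa(Y_{0(\gamma)})$ is any
homogeneous homomorphism between our two bimodules whose cone is homotopy
equivalent to $\CFDDa(D_\gamma^{-1})$. One exists by
Proposition~\ref{prop:exist}.

\begin{lemma}\label{lem:short}
Every element $m_u$ and every element $m'_d$ occurs in $F$.
\end{lemma}

\begin{proof}
The four quadrants at $\beta_c\cap\eta$ are the two parts of $R_{J_1}$ and the two
parts of $R_{J_3}$. One smoothing leaves the left part of $R_{J_3}$ and the right
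part of $R_{J_1}$ as regions. They are a rectangle and a hexagon, each with one
boundary interval, and each has a unique holomorphic representative. So the
differential for this smoothing contains every $m_u=(J_3\,|\,\es)$ and every
$m'_d=(\es\,|\,J_1)$. In the same way, the other smoothing gives every
$(J_1\,|\,\es)$ and $(\es\,|\,J_3)$ from a $Y$-state to an $X$-state.

Both $\Cone(F)$ and the bimodule of a smoothing have one generator for each
state, and no idempotent coefficients. A homotopy equivalence between them is
therefore the identity modulo non-idempotent terms. An element supported on a
single interval of one side is not a product of non-idempotents and does not
occur in a differential. The chain map equation then shows that it has the same
coefficient in both bimodules. As $\Cone(F)$ has no term from a $Y$-state to an
$X$-state, $D_\gamma^{-1}$ is the first smoothing, and the lemma follows.
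\end{proof}

\begin{lemma}\label{lem:Fterms}
Every term of $F$ is a negative near-chord.
\end{lemma}

\begin{proof}
Let $Q_X=\{(0;l,l)\}$, and let $Q_Y$ consist of the triples $(h;l,r)$ with $(l,r)$ a
$Y$-class and $h$ as in Lemma~\ref{lem:h}. Both are subgroups of $G$. For $Q_Y$,
the contributions to $\langle l,l'\rangle-\langle r,r'\rangle$ from points outside
$C$ cancel between left and right, and those from $C$ cancel by reflection in its
midpoint.

Let $a$ be a term of $F$, with supports $l$ and $r$. Its weight contains a
$Y$-state, hence elements $m_u$ and $m'_d$. By Lemma~\ref{lem:short}
and~\eqref{eq:homog},
\begin{equation}\label{eq:coset}
\gr(a)\in Q_X\gr(m_u)Q_Y\quad\text{and}\quad\gr(a)\in Q_X\gr(m'_d)Q_Y.
\end{equation}
So $l-r$ is supported in $C$. Comparing source and target shows that $l-r$ jumps
up by one at the missing point $w$, and has no other jump in the interior of $C$.
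Thus $l-r$ is $[w,c_2]$ or $-[c_1,w]$. By rotation, assume the former.

Then $r$ vanishes on $[w,c_2]$. We have $|l|=|r|+1-r(w^-)-r(c_2^+)$ and
$\langle r,[w,c_2]\rangle=\half(r(w^-)-r(c_2^+))$. Lemma~\ref{lem:iota} gives
\[
\gr(a)=\lambda^{-k}\,(0;r,r)\,\gr(m_w),\qquad k=b(a)+|r|-r(c_2^+).
\]
When $d\ne u$ we also have $\gr(m_d)=\gr(m_u)\,(\half;J_2,0)$, and the last factor
lies in $Q_Y$. So \eqref{eq:coset} yields a relation
\[
(0;s,s)\gr(m_u)=\lambda^k\gr(m_u)\,(s_2-s_0;s,s)
\]
for some $Y$-class $(s,s)$. Comparing first entries,
$k=2\langle s,J_3\rangle-(s_2-s_0)=0$.

But $k$ is the number of breaks plus the number of components of $r$ that do not
start at $c_2$. Hence $a=m_w$ or $a=m_{w,q}$.
\end{proof}

\begin{proposition}\label{prop:all}
$F$ is the sum of all negative near-chords, and $A_Y$ is the sum of all vertex
near-chords.
\end{proposition}

\begin{proof}
Let $\eps(\cdot)\in\F$ be the coefficient of a near-chord, with a given source, in
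$F$ or $A_Y$. We know that $\eps(m_u)=\eps(m'_d)=1$. We use the equations
\[
dF+A_XF+FA_Y=0,\qquad dA_Y+A_Y^2=0,
\]
the first in Steps 1--6 and the second in Step 7. In each step we exhibit a
basic generator that can occur in the equation in exactly two ways, so the two
coefficients agree. Each step includes its rotation.

By (A1), a generator without breaks occurs in no differential, and a generator
with one break occurs only in the differential of its unbroken version. By
Proposition~\ref{prop:Yterms} and Lemma~\ref{lem:Fterms}, a product in the first
equation consists of a negative near-chord $m$ and a \emph{cofactor} with the
remaining support. The cofactor is either some $\Delta_\xi$ preceding $m$ or a
vertex near-chord following $m$.

At the source of a near-chord, a lower end outside $C$ lies in $S\setminus T$ and
an upper end outside $C$ lies in $T\setminus S$. So these two pairs differ from
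each other, from $c$, and from any pair missing from the source. With (A2), this
shows that the products displayed below exist and are non-zero.

\emph{Step 1: $(\es\,|\,J_2)$, and $m_d$ with $u\in T$.} From an $X$-state with
$d\in S$ and $u,c\in T$,
\[
([d,c_2]\,|\,J_2)=\Delta_{J_2}\cdot m_u=m_d\cdot(\es\,|\,J_2).
\]
Only $m_u$ and $m_d$ fit in these supports. So $\eps(m_d)\,\eps(\es\,|\,J_2)=1$, and
both factors are $1$. Every near-chord $(\es\,|\,J_2)$ arises in this way.

\emph{Step 2: $m_d$ with $u\in S$ and $d\ne u$.} Breaking $m_d$ at $u$ gives
$m_u\cdot(J_2\,|\,\es)$. No other $m$ fits properly inside $m_d$. So $\eps(m_d)=1$ by
the rotation of Step~1.

\emph{Step 3: $m_{w,q}$.} Here $c$ is horizontal on the left, and breaking the left
strand at $c_2$ gives $\Delta_{[c_2,q]}\cdot m_w$. In any factorization, the first
factor has a left strand starting at $c_2$, so it is not $m$. Then $m$ has a left
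strand ending at $c_2$, which forces the factorization given. So
$\eps(m_{w,q})=1$. This finishes the computation of $F$.

\emph{Step 4: $y=(\sigma\,|\,\es)$ with $\sigma=J_1\cup J_3$ or $C$.} Let $w$ and $w'$
be missing from the source and target of $y$. Then
\[
(\sigma\,|\,[c_1,w])=m'_w\cdot y=\Delta_{[c_1,w]}\cdot m_{w'} .
\]
If $m$ is primed, the cofactor contains $J_3$ on the left only. It must be of
type~(b), so $m=m'_w$. If $m$ is unprimed, the cofactor contains $J_1$ on both
sides and lies in $C$, so it is $\Delta_{[c_1,w]}$. Hence $\eps(y)=1$.

\emph{Step 5: $y=(\xi\,|\,\xi)$ of type (a).} With $w$ missing from the source of $y$,
\[
m_w\cdot y=\Delta_\xi\cdot m_w .
\]
The only other $m$ that can fit is $m_u$, when $w=d\neq u$, and its cofactor
$(\xi\cup J_2\,|\,\xi)$ is not a near-chord. So $\eps(y)=1$.

\emph{Step 6: $y=(\xi\setminus C\,|\,\xi\setminus C)$ with $\xi=[p,q]$.} With $w$
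missing from the source of $y$,
\[
([p,c_1]\cup[w,q]\,|\,\xi\setminus C)=m_w\cdot y=\Delta_{[p,c_1]}\cdot m_{w,q}.
\]
Neither support contains $J_1$. So $m$ is unprimed, and on both sides the cofactor
contains $[p,c_1]$ but not $J_1$. It is therefore $\Delta_{[p,c_1]}$, or it is of
type~(c) with $\sigma=\sigma'=C$ and hence equal to $y$. So $\eps(y)=1$.

\emph{Step 7: $y=(\xi\setminus\sigma\,|\,\xi\setminus\sigma')$ with $\sigma\neq C$.} The
case $\sigma=\sigma'=J_2$ does not occur, as it needs $u\in S$ and $d\in T$.
Breaking the left strand at $c_2$ gives
\[
(\xi\setminus C\,|\,\xi\setminus\sigma')\cdot(C\setminus\sigma\,|\,\es).
\]
In any factorization, the first factor has a left strand starting at $c_2$, so it
is of type~(c) and omits $C$ on the left. The second has a left strand ending at
$c_2$, so it is of type~(b). Thus the factorization is unique, and by Step~4,
$\eps(y)$ equals the coefficient of the first factor. This step and its rotation
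reduce all of type~(c) to Step~6.
\end{proof}

\subsection{The positive twist}

Turning $\PMC$ upside down and reversing all strands reverses the order of
products, both in the algebra and in $G$. It preserves the vertex near-chords and
Lemma~\ref{lem:h}, and exchanges negative with positive near-chords. The proof of
Lemma~\ref{lem:short} shows that a map with cone $\CFDDa(D_\gamma)$ contains every
$(J_1\,|\,\es)$ and $(\es\,|\,J_3)$. Lemma~\ref{lem:Fterms} and
Proposition~\ref{prop:all} now apply with all products reversed. So a homogeneous
map with this cone is the sum of all positive near-chords.

\subsection{Consequences}

We recall the grading condition used in~\cite{DC1}. Overlay the diagrams for
$\Id$ and $Y_{0(\gamma)}$, perturbing the common $\beta$-curves, and let $\Theta$ be
the top generator for the two $\beta$-systems. A map is \emph{triangle-like} if in
each of its terms $\x\mapsto a\otimes\y$, the element $a$ is the product of a
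sequence of Reeb chords compatible with a class in $\pi_2(\x,\Theta,\y)$, of index
zero.

\begin{lemma}\label{lem:triangle}
Triangle-like maps are homogeneous, and the sums of the negative and of the
positive near-chords are triangle-like.
\end{lemma}

\begin{proof}
We treat the negative case; the positive case uses the left part of $R_{J_1}$.
Fix a weight and an element $m_u$ in it, from $\x_0$ to $\y_0$. The left part of
$R_{J_3}$, together with small triangles, is an index zero class $B_0$ for $m_u$.

Each $\beta_j$ is the $\beta$-boundary of a periodic domain for $\Id$, and $\eta$ is
that of the periodic domain $(l,r)=(C,0)$ for $Y_{0(\gamma)}$. So every triply
periodic domain is a sum of doubly periodic ones. Thin domains between parallel
$\beta$-curves affect neither the index nor the boundary. Up to these, every
triangle class is therefore $B_1*B_0*B_2$ with $B_1\in\pi_2(\x,\x_0)$ and
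$B_2\in\pi_2(\y_0,\y)$.

By additivity of the index, such a class with Reeb chords multiplying to $a$ has
index $k$, where $\lambda^k\gr(a)=g(B_1)\gr(m_u)g(B_2)$. Every basic generator is
the product of its chords in a suitable order. So a map is triangle-like exactly
when its terms satisfy~\eqref{eq:homog} with $a_0=m_u$. Both claims follow, since
the sum of the negative near-chords is the homogeneous map $F$ and contains $m_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Existence is Proposition~\ref{prop:exist}. For the curves of
Section~\ref{sec:vertices}, we have shown that any homogeneous map with the right
cone is the stated sum. Uniqueness up to homotopy in other graded models
follows, and Lemma~\ref{lem:triangle} gives the last assertion.

Any non-separating curve is carried to such a curve by a diffeomorphism, possibly
to the surface of another pointed matched circle. Conjugation by the bimodule of
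this diffeomorphism is an equivalence of categories that matches up the
bimodules in the theorem. It preserves homogeneity, because $G$ acts transitively
on the grading set of a mapping cylinder. So uniqueness holds in general.
\end{proof}

\section{The plat handlebody}\label{sec:plat}

From now on $\PMC$ is the linear pointed matched circle of genus $k$. Its pairs are
\[
\{1,3\},\qquad\{2i-2,\,2i+1\}\ \ (1<i<2k),\qquad\{4k-2,\,4k\},
\]
numbered $1,\dots,2k$. Each encloses one or two points, and their curves
$\gamma_1,\dots,\gamma_{2k}$ form a chain. In the \emph{plat handlebody} the curves
$\gamma_{2j-1}$ bound disks. Let $C_j$ be the interval spanned by pair $2j-1$; these
intervals are disjoint.

\begin{proposition}\label{prop:plat}
The plat handlebody has a type $D$ structure $P$ with one generator $\x$, whose
idempotent consists of the odd pairs, and $\delta\x=\sum_{j=1}^k a(C_j)\,\x$. Here
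$a(C_j)$ is the single strand with support $C_j$.
\end{proposition}

\begin{proof}
Cap off the left half of the diagram for $\Id$ with a disk. As $\beta$-curves take
the curves $\eta$ of the odd pairs, pushed to the left. The $j$th of these meets
only $\alpha_{2j}$ and, if $j>1$, $\alpha_{2j-2}$. So there is one generator, lying
on the even arcs.

A domain from $\x$ to itself is a sum of the annuli between the $j$th
$\beta$-curve and $\alpha_{2j-1}\cup C_j$. Each annulus has $h=\half$, as in
Lemma~\ref{lem:h}. By Lemma~\ref{lem:iota}, the index is the number of annuli plus
the number of breaks. So only the elements $a(C_j)$ can occur.

For the $j$th annulus only the $j$th coordinate of $\x$ moves. It must pass from
$\alpha_{2j}$ to $\alpha_{2j-1}$ and back, because $\alpha_{2j-2}$ is occupied. Hence
the annulus is cut along $\alpha_{2j}$ out to the boundary. The result is a disk,
which has a unique holomorphic representative.
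\end{proof}

\section{Putting the pieces together}\label{sec:together}

\subsection{The complex}

Write $L$ as the plat closure of a braid on $2k+2$ strands, in the generators
$s_1,\dots,s_{2k}$. Any plat takes this form after one stabilization. The
generator $s_i^{\pm1}$ lifts to $D_{\gamma_i}^{\pm1}$, and the caps and cups lift to
plat handlebodies. For type \textit{DD} bimodules $K_1,\dots,K_n$, put
\[
\mathcal C(K_1,\dots,K_n)=\overline P\DT\mathbb J\DT K_1\DT\mathbb J\DT\cdots\DT K_n
\DT\mathbb J\DT P,
\]
where $\overline P$ is $P$ with its strands reversed. Since $\mathbb J$ has no higher
operations, $\mathcal C$ is always defined and is a \textit{dg} functor in each
variable, and maps applied in different variables commute.

Take $K_i$ to be $\Cone(F^\pm)$ for the $i$th crossing. The result is an explicit
cube of complexes. By the pairing theorem its total homology is
$\HFa(\Sigma(L))$. Its homology at the vertex $v$ is $H_v=\HFa(\Sigma(L_v))$, where
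$L_v$ is the corresponding resolution. At a positive crossing the edge ends at
the braid-like resolution, so the cube is directed as for the mirror diagram.

We use the following description of the reduced Khovanov complex over $\F$. Give
each circle $O$ of $L_v$ a variable $t_O$ with $t_O^2=0$, and let $\Lambda_v$ be the
algebra generated by the sums $t_O+t_{O'}$. A merge identifies two variables. A
split into $O$ and $O'$ is multiplication by $t_O+t_{O'}$. (Multiplying by the
variable of the marked circle identifies this with the usual subcomplex.)

\subsection{The first page}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
It remains to identify the edge maps on the groups $H_v$. Call the site of a
crossing a \emph{slot}. Add one more slot for each of $s_1,\dots,s_{2k}$. The
original cube is then the face on which the new slots are braid-like, and for
every $v$ the slots connect all the circles of $L_v$.

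Let $v^i$ be $v$ changed at slot $i$, and let $\phi_i\colon H_v\to H_{v^i}$ be induced
by $F^+$ or $F^-$, whichever goes in this direction. The maps $\phi_i$ commute. So
the operators $\omega_i=\phi_i^2$ make each $H_v$ a module over
$R=\F[\omega_1,\omega_2,\dots]$, and every $\phi_i$ is $R$-linear. By uniqueness, our
maps are the maps $\id\DT\theta^\pm$ of Section~\ref{sec:skein}. Hence $\omega_i$ is
induced by one of the maps~\eqref{eq:loops}. These square to zero and have the
grading of the differential. Thus $\omega_i^2=0$, and $\omega_i$ has degree $-1$.

\emph{Ranks.} If $L_v$ has $\ell+1$ circles, then $\Sigma(L_v)=\#^\ell(S^1\times S^2)$.
So $H_v$ has dimension $2^\ell$, and lies in a $\mathrm{spin}^c$ structure with a
relative $\mathbb Z$-grading. Suppose slot $i$ joins two different circles of $L_v$.
The cone of $\phi_i$, in either direction, computes $\HFa$ of the double cover of a
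diagram with one crossing. That diagram is an $\ell$-component unlink, so the cone
has homology of dimension $2^{\ell-1}$. Both maps therefore have rank $2^{\ell-1}$:
the merge is onto and the split is injective.

It follows that $\omega_i$ has rank $2^{\ell-1}$ on $H_v$ and has the same kernel as
the merge. As $\omega_i^2=0$, this kernel is $\omega_iH_v$. So the merge induces
\begin{equation}\label{eq:merge}
H_v/\omega_iH_v\cong H_{v^i},
\end{equation}
and $\omega_i$ acts as zero on $H_{v^i}$.

\emph{Modules.} Choose $\ell$ slots forming a spanning tree on the circles of $L_v$.
Applying~\eqref{eq:merge} along the tree, the quotient of $H_v$ by the images of
their $\omega_i$ is one-dimensional. So $H_v$ is generated over these $\omega_i$ by
a unique element $1_v$ of top degree. Counting dimensions, $H_v$ is free of rank
one over the exterior algebra on them.

For any slot $j$, the degree of $\omega_j1_v$ shows that $\omega_j$ acts as
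$\sum e_i\omega_i$, summed over the tree, with $e_i\in\F$. Merge along every edge of
the tree except $i$. Two circles remain, and now $\omega_j=e_i\omega_i$. This is
non-zero exactly when slot $j$ joins the two circles, that is, when $i$ lies on
the path in the tree between the ends of $j$. Hence there is an isomorphism
$H_v\cong\Lambda_v$ taking $1_v$ to $1$, under which a slot with ends on $O$ and $O'$
acts by $t_O+t_{O'}$.

\emph{Generators.} We claim that a merge $\phi_i\colon H_v\to H_{v^i}$ has a
well-defined degree. Say its source has $P_0$ in slot $i$; the other case is the
same. Write it as $\id_E\DT\theta^-$, where $E$ is the tensor product of all the
remaining factors, including $M$ at slot $i$. Let $\mathcal S$ be the grading set of
$E$, and let $s\in\mathcal S$ represent a grading in which $H_v$ is non-zero.

There is a sphere in $S^3\setminus L_v$ separating the two merging circles and
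crossing the arc between them once. It lifts to a sphere meeting the solid torus
at slot $i$ in one meridian disk. The rest of the lifted sphere is represented by
matching periodic domains in the factors of $E$, so $s\pi=\lambda^Ns$ for some $N$.
Then $\lambda^N$ fixes $s\langle\pi\rangle$. Since $H_v$ is relatively
$\mathbb Z$-graded, $N=0$. Thus the coset $s\langle\pi\rangle$ is a single point, and
by~\eqref{eq:pair} the grading of the source determines that of the target. This
proves the claim.

The merge is onto, so $\phi_i(1_v)$ is a homogeneous generator and hence equals
$1_{v^i}$. For the split in the opposite direction,
\[
\phi_i(1_{v^i})=\phi_i^2(1_v)=\omega_i1_v=t_O+t_{O'}.
\]
Khovanov's edge maps are also $R$-linear and take the same values on the
generators. So they agree with the maps $\phi_i$.
\end{proof}

\subsection{An example}

Take $k=1$ and $c=\{2,4\}$. There is a single $Y$-state, and
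Theorem~\ref{thm:cone} gives
\begin{gather*}
A_Y=([2,4]\,|\,\es)+(\es\,|\,[2,4]),\\
F^-=([3,4]\,|\,\es)+(\es\,|\,[2,3]),\qquad F^+=([2,3]\,|\,\es)+(\es\,|\,[3,4]).
\end{gather*}
This pointed matched circle is exceptional in the sense of~\cite{DC1}, but it
needs no separate argument here. For the Hopf link, the plat closure of $s_2^2$,
the first page is
\[
\F[\omega]/(\omega^2)\longrightarrow\F\oplus\F\longrightarrow\F[\omega]/(\omega^2),
\qquad 1\mapsto(1,1),\quad(x,y)\mapsto(x+y)\,\omega .
\]
Its homology has dimension $2$, as does $\HFa(\mathbb{RP}^3)$, so the spectral
sequence collapses at $E_2$.

\begin{thebibliography}{LOT4}

\bibitem[BN]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and
cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[DC1]{DC1} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Floer
homology and the spectral sequence of a branched double cover I}, J. Topol.
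\textbf{7} (2014), 1155--1199; arXiv:1011.0499.

\bibitem[DC2]{DC2} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Floer
homology and the spectral sequence of a branched double cover II: the spectral
sequences agree}, J. Topol. \textbf{9} (2016), 607--686; arXiv:1404.2894.

\bibitem[LOT1]{LOT1} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered
Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[LOT2]{LOT2} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bimodules in
bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem[LOT3]{LOT4} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Computing
$\widehat{\mathit{HF}}$ by factoring mapping classes}, Geom. Topol. \textbf{18}
(2014), 2547--2681.

\bibitem[Ma]{Mathews} D.~V. Mathews, \emph{Strand algebras and contact
categories}, arXiv:1608.02710; \emph{A-infinity algebras, strand algebras, and
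contact categories}, arXiv:1803.06455.

\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology
of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\end{thebibliography}
\end{document}
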